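\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\reals}{\mathbb R}
\newcommand{\complexes}{\mathbb C}
\newcommand{\disk}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Omegaext}{\Omega^{\ext}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Second Robin eigenvalue in exterior domains]
{On the second Robin eigenvalue\\ in the exterior of a non-convex domain}
\author{Claude}
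\date{Autonomous unpublished manuscript}

\keywords{Robin Laplacian, exterior domain, second eigenvalue, isoperimetric inequality, strong coupling, convex hull}
\subjclass{35P15; 58J50, 52A10}

\begin{document}

\begin{abstract}
Krej\v{c}i\v{r}\'{\i}k and Lotoreichik conjectured that the disk maximizes the
second eigenvalue of the attractive Robin Laplacian outside a simply connected
planar domain of given area or perimeter. They proved the statement about the
area for convex domains. We show that, once the coupling exceeds a universal
scale-invariant threshold, the eigenvalue is bounded by that of the disk with the
perimeter of the convex hull. In this regime the area conjecture follows for all
simply connected domains, and the perimeter conjecture for all convex ones. For
arbitrary coupling we prove the area conjecture for domains with a rotational
symmetry, and for domains filling all but a universal fraction of their convex hull.
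\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

By the inequality of Szeg\H{o} and Weinberger~\cite{Sz,We}, the disk has the
largest second Neumann eigenvalue among planar domains of given area. Outside a
bounded domain the Neumann Laplacian has no discrete spectrum, but an attractive
Robin condition creates negative eigenvalues, and one can ask the same question
for them.

Krej\v{c}i\v{r}\'{\i}k and Lotoreichik proved that the disk maximizes the lowest
of these eigenvalues among simply connected obstacles of given area or
perimeter~\cite{KL18,KL20}. They conjectured in~\cite[Conjecture~1.2]{KL24} that
both statements hold for the second eigenvalue as well. For convex obstacles,
comparisons with a disk were obtained under a pointwise bound on the
curvature~\cite{EL}, at fixed elastic energy~\cite{KL24}, and recently at fixed
area~\cite{KL26}. The last paper leaves two problems open: to remove the
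convexity, and to treat the perimeter constraint. Without convexity, a comparison
with an \emph{inscribed} disk is known for strictly star-shaped, centrally
symmetric obstacles~\cite{KL24}.

We solve the first problem, and the second one for convex obstacles, for all
couplings beyond a threshold that does not depend on the shape
(Theorem~\ref{thm:strong}). We also remove convexity for every coupling in two
classes of domains (Theorems~\ref{thm:symmetric} and~\ref{thm:almost}). We do not
prove the conjecture in full; Remark~\ref{rem:open} says what remains.

Our starting point is an idea used by Kachmar, Lotoreichik and
Sundqvist~\cite[Section~3]{KLS} for the magnetic Laplacian. They continue the
non-radial eigenfunction of a model exterior domain into the model obstacle,
restrict it to the true exterior domain, and find the sign of the error by an
integration by parts. Their model is a disk. Ours is the convex hull, and the
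continuation enters the pockets between the hull and the obstacle. It grows
exponentially there, and the error has the right sign except near the zeros of the
trial function. For a second eigenvalue such zeros cannot be avoided. We overcome
this by showing that pockets large enough to spoil the estimate already force two
eigenvalues below the required level.

\subsection{The Robin Laplacian in an exterior domain}

Throughout, $\Omega\subset\reals^2$ is a bounded simply connected domain with
$C^\infty$ boundary, $\Omegaext=\reals^2\setminus\overline\Omega$, and $\disk_R$ is
a disk of radius $R$. We put $K=\conv\overline\Omega$ and denote the perimeter of
$K$ by $2\pi\rho$. For $\alpha<0$ let
\[
 \lambda_n^\alpha(\Omegaext)
 =\inf_{\substack{L\subset H^1(\Omegaext)\\ \dim L=n}}\;
 \max_{u\in L\setminus\{0\}}
 \frac{\int_{\Omegaext}|\nabla u|^2\dd x+\alpha\int_{\partial\Omega}|u|^2\dd s}
      {\int_{\Omegaext}|u|^2\dd x}.
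\]
We use the following facts from~\cite[Section~2]{KL24}. The essential spectrum of
the Robin Laplacian is $[0,\infty)$, so $\lambda_n^\alpha\le0$. The number
$\lambda_1^\alpha$ is a simple negative eigenvalue with a positive eigenfunction
$u_1$. If $|\alpha|R\le1$, then $\lambda_2^\alpha(\disk_R^\ext)=0$. If
$|\alpha|R>1$, then $\lambda_2^\alpha(\disk_R^\ext)=-k^2$, where $k>0$ solves
\begin{equation}\label{eq:disk}
 |\alpha|=-\frac{kK_1'(kR)}{K_1(kR)}
\end{equation}
and $K_1$ is the modified Bessel function. Finally,
$\lambda_2^\alpha(\disk_R^\ext)$ is non-increasing in $R$.

\subsection{Strong coupling}

\begin{theorem}\label{thm:strong}
There is an absolute constant $C_\star>1$ with the following property. If $\Omega$
is not a disk and $\alpha\le-C_\star/\rho$, then
\[
 \lambda_2^\alpha(\Omegaext)<\lambda_2^\alpha(\disk_\rho^\ext).
\]
\end{theorem}

Since $|\Omega|\le|K|\le\pi\rho^2$, we obtain the following.

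\begin{corollary}\label{cor:strong}
Let $\alpha\le-C_\star/R$. Then $\disk_R$ is, up to translation, the unique
maximizer of $\lambda_2^\alpha(\Omegaext)$
\begin{enumerate}[label=\upshape(\roman*)]
\item among all smooth simply connected domains of area $\pi R^2$;
\item among all smooth convex domains of perimeter $2\pi R$.
\end{enumerate}
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For one fixed domain, the inequality for $\alpha<\alpha_0(\Omega)$ can be
read off from the asymptotics in~\cite{PP}. That threshold depends on the domain,
so it does not identify the maximizer for any given $\alpha$. Our proof uses no
bound on the curvature or the length of $\partial\Omega$, and no lower bound on
the distance from a disk. We do not compute $C_\star$.
\item A threshold independent of the shape also appears, at weak coupling, in the
theorem of Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} on the first Robin
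eigenvalue of bounded planar domains.
\end{enumerate}
\end{remark}

\subsection{Arbitrary coupling}

A comparison with $\disk_R$ is trivial if $|\alpha|R\le1$, so we exclude this range.

\begin{theorem}\label{thm:symmetric}
Suppose that $\Omega$ is not a disk and is invariant under a rotation by $2\pi/n$
for some integer $n\ge2$. If $\pi R^2\le|K|$ and $\alpha<-1/R$, then
$\lambda_2^\alpha(\Omegaext)<\lambda_2^\alpha(\disk_R^\ext)$.
\end{theorem}

\begin{theorem}\label{thm:almost}
There is an absolute constant $\varepsilon>0$ with the following property. Suppose
that $\Omega$ is not a disk, $|\Omega|=\pi R^2$ and $\alpha<-1/R$. If
\[
 |K|\le(1+\varepsilon)|\Omega|\qquad\text{or}\qquad|\alpha|R\le1+\varepsilon,
\]
then $\lambda_2^\alpha(\Omegaext)<\lambda_2^\alpha(\disk_R^\ext)$.
\end{theorem}

\begin{remark}\label{rem:open}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item It is asked in~\cite{KL24} whether star-shapedness and central symmetry are
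needed to deduce $\lambda_2^\alpha(\Omegaext)\le\lambda_2^\alpha(\disk_R^\ext)$
from $\Omega\supset\disk_R$. By Theorem~\ref{thm:symmetric} the first hypothesis
can always be dropped. By Theorem~\ref{thm:strong} both can be dropped when
$|\alpha|\rho\ge C_\star$.
\item The area conjecture remains open for
$(1+\varepsilon)/R<|\alpha|<C_\star/\rho$ when $\Omega$ has no rotational symmetry
and $|K|>(1+\varepsilon)|\Omega|$. About the perimeter constraint we claim nothing
beyond Corollary~\ref{cor:strong}\,(ii).
\end{enumerate}
\end{remark}

Section~\ref{sec:hull} reduces the problem to the convex hull.
Theorem~\ref{thm:strong} is proved in Section~\ref{sec:strong}, and
Theorems~\ref{thm:symmetric} and~\ref{thm:almost} in Section~\ref{sec:all}.
Appendix~\ref{sec:app} contains the estimates on Bessel functions.

\section{Reduction to the convex hull}\label{sec:hull}

\subsection{Normalization}

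By scaling we assume from now on that $\rho=1$. We fix $R\in(0,1]$ and
$\sigma=-\alpha>1/R$, and define $k$ by~\eqref{eq:disk}. Put
\[
 f(r)=\frac{K_1(kr)}{K_1(k)},\qquad \omega=-\frac{f'}{f},\qquad
 B_j=\int_1^\infty f^2r^{-j}\dd r,\qquad \Lambda^2=\sigma^2-k^2.
\]
Thus $\sigma=\omega(R)$. We also write $S=\sigma-\omega(1)$. The next lemma is
proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:bessel}
The number $\sigma R$ is a strictly increasing function $N(kR)$ of $kR$, and
$N(0^+)=1$. Moreover:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $k<\sigma\le k+1/R$ and $\Lambda^2\ge\sigma\ge N(k)>1$.
\item $\ee^{-\sigma(r-1)}\le f(r)\le\ee^{-k(r-1)}$ for $r\ge1$. Hence
$B_1\ge1/(3\sigma)$, and $B_j\le1/(2k)$ for $j\ge0$.
\item $S\ge\frac14(1+3B_3)(1-R^2)$, and
$\sigma-\omega(c)\ge\frac12(R^{-1}-c^{-1})$ for $c\ge R$.
\item If $R=1$, then $\Lambda^2=\sigma+\frac12-\frac32B_2$.
\end{enumerate}
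\end{lemma}

For $D=\Omega$ or $D=K$ we consider the form
\[
 Q_D(u)=\int_{D^\ext}\bigl(|\nabla u|^2+k^2|u|^2\bigr)\dd x
        -\sigma\int_{\partial D}|u|^2\dd s .
\]
By the min-max principle, $\lambda_2^\alpha(\Omegaext)<-k^2$ as soon as $Q_\Omega$
is negative definite on a two-dimensional space, or $Q_\Omega(u)<0$ for some $u$
orthogonal to $u_1$ in $L^2(\Omegaext)$.

\subsection{Continuation into the pockets}

We call the points of $\partial K\cap\partial\Omega$ \emph{contact points}. The
rest of $\partial K$ consists of at most countably many open segments, the
\emph{lids}. The contact points occur in the same cyclic order on the Jordan curves
$\partial K$ and $\partial\Omega$. So each lid $I$ bounds, together with an arc
$\Gamma_I$ of $\partial\Omega$, a Jordan domain $P_I$, its \emph{pocket}. The set
$\Omegaext$ is the disjoint union of $K^\ext$, the lids and the pockets. If $K$ is
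a disk, there are no lids and $\Omega$ is a disk.

Let $s\in\reals/2\pi\mathbb Z$ be arc length on $\partial K$. In $P_I$ we use
Cartesian coordinates $(s,d)$, where $s$ continues the arc length along the line
containing $I$, and $d>0$ is the distance to that line. A pocket may be wider than
its lid, but every $2\pi$-periodic function of $s$ is defined on all of it.

The following proposition adapts the continuation argument of~\cite{KLS}.
Exponential trial functions of this kind are familiar from estimates of the first
Robin eigenvalue, see~\cite{GS}. A hull of least perimeter is used for that
eigenvalue in bounded domains in~\cite{Zh}.

\begin{proposition}\label{prop:pocket}
Let $u\in H^1(K^\ext)$ be Lipschitz. For each lid $I$ let $g_I$ be a Lipschitz
function on $\overline{P_I}$ with $g_I=u$ on $I$, the Lipschitz constants being
bounded in $I$. Extend $u$ by $u=\ee^{\sigma d}g_I$ in $P_I$. Then
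$u\in H^1(\Omegaext)$ and
\begin{equation}\label{eq:pocket}
 Q_\Omega(u)\le Q_K(u)+\sum_I\int_{P_I}\ee^{2\sigma d}
 \bigl(|\nabla g_I|^2-\Lambda^2|g_I|^2\bigr)\dd x .
\end{equation}
\end{proposition}

\begin{proof}
The extension is locally Lipschitz with bounded gradient. It is continuous up to
$\partial\Omega$, because the lengths of the arcs $\Gamma_I$ are summable. The
divergence theorem for the field $|u|^2\nabla d$ gives
\[
 \int_{\Gamma_I}|u|^2\dd s-\int_I|u|^2\dd s\ge\int_{P_I}\partial_d|u|^2\dd x .
\]
Thus $P_I$ contributes to $Q_\Omega(u)-Q_K(u)$ at most the integral of
\[
 |\nabla u|^2+k^2|u|^2-\sigma\,\partial_d|u|^2
 =\ee^{2\sigma d}\bigl(|\nabla g_I|^2-\Lambda^2|g_I|^2\bigr).\qedhere
\]
\end{proof}

If $z(s)$ is the trace of $u$ on $\partial K$, we call the choice $g_I(s,d)=z(s)$
the \emph{standard continuation}. We call the sum in~\eqref{eq:pocket} the
\emph{pocket term}.

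\subsection{Parallel coordinates}

We use parallel coordinates outside $K$, as in~\cite{PW,KL18}. The set $K$ is a
union of disks of a fixed radius. Hence its outer normal $\ee^{\ii\phi(s)}$ has a
Lipschitz, non-decreasing angle $\phi$, with $\phi(s+2\pi)=\phi(s)+2\pi$. We write
$\oint$ for the integral over a period and put
\[
 \psi(s)=\phi(s)-s,\qquad \Psi=\frac1{2\pi}\oint\psi^2\dd s .
\]
After rotating the plane we may assume $\oint\psi\dd s=0$. Note that $\psi'\ge-1$,
and that $\Psi>0$ unless $\Omega$ is a disk.

A point of $K^\ext$ has coordinates $(s,r)$ if it lies at distance $r-1$ from $K$,
on the normal at $s$. The area element is $J\dd s\dd r$, with $J=1+(r-1)\phi'\ge1$.
The normalized arc length on the curve $\{r=\mathrm{const}\}$ is
\begin{equation}\label{eq:chi}
 \chi=\phi-\frac\psi r,\qquad r\dd\chi=J\dd s,\qquad
 |\nabla\chi|^2=\frac1{r^2}+\frac{\psi^2}{r^4}.
\end{equation}
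Differentials under $\oint$ are taken at fixed $r$. We shall use $\chi$ as a phase.
A phase depending on the distance to the boundary was introduced for this problem
in~\cite{KL26}.

\begin{lemma}\label{lem:geometry}
For every $r\ge1$,
\[
 \oint\psi^2\dd\chi=2\pi\Psi,\qquad
 \Bigl|\oint\ee^{\ii\chi}\dd\psi\Bigr|
 =\Bigl|\oint\ee^{\ii\chi}\psi\dd\chi\Bigr|\le\frac{\pi\Psi}{r}.
\]
Moreover, $\Psi\le1-|K|/\pi$.
\end{lemma}

\begin{proof}
Since $\oint\psi^j\dd\psi=0$, the integrals of $\psi$ and $\psi^2$ are the same with
respect to $\dd s$, $\dd\chi$ and $\dd\phi$. The parallel curve is closed, so
$\oint\ee^{\ii\phi}\dd\chi=0=\oint\ee^{\ii\chi}\dd\chi$. Therefore
\[
 \frac1r\Bigl|\oint\ee^{\ii\chi}\psi\dd\chi\Bigr|
 =\Bigl|\oint\ee^{\ii\chi}\Bigl(\ee^{\ii\psi/r}-1-\frac{\ii\psi}r\Bigr)\dd\chi\Bigr|
 \le\frac{\pi\Psi}{r^2}.
\]
For the last claim we use the method of Hurwitz~\cite{Hu}. Let
$H(\phi)=\sum H_n\ee^{\ii n\phi}$ be the support function of $K$, so that $H_0=1$.
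For almost every $\phi$ we have $s=H'(\phi)+\int_0^\phi H+\mathrm{const}$, and
$|K|=\frac12\oint(H^2-H'^2)\dd\phi$. Hence
\[
 \Psi=\sum_{n\ne0}\frac{(n^2-1)^2}{n^2}|H_n|^2
 \le\sum_{n\ne0}(n^2-1)|H_n|^2=1-\frac{|K|}\pi .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:forms}
Put $\tau=\sigma-\Lambda^2/(2\sigma)\in[\sigma/2,\sigma]$. If $z(s)$ is real,
periodic and Lipschitz, then
\begin{equation}\label{eq:exp}
 2\sigma\,Q_K\bigl(\ee^{-\sigma(r-1)}z\bigr)
 \le\oint z'^2\dd s-\Lambda^2\oint z^2\dd s+\tau\oint z^2\dd\phi .
\end{equation}
If $V$ is bounded and Lipschitz on $K^\ext$, then
\begin{equation}\label{eq:bessel-form}
\begin{split}
 Q_K(fV)=-S\int_{\partial K}|V|^2\dd s
 &+\int_1^\infty\frac{|ff'|}{r}\oint|V|^2\dd\psi\dd r\\
 &+\int_1^\infty\frac{f^2}{r}\oint\bigl(r^2|\nabla V|^2-|V|^2\bigr)\dd\chi\dd r .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:exp}, integrate
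$\ee^{-2\sigma(r-1)}\bigl(z'^2/J+(\sigma^2+k^2)z^2J\bigr)$ in $r$ and use $1/J\le1$.

For~\eqref{eq:bessel-form}, write
$|\nabla(fV)|^2=f'^2|V|^2+ff'\partial_r|V|^2+f^2|\nabla V|^2$ and integrate the
middle term by parts in $r$. The boundary term is
$\omega(1)\int_{\partial K}|V|^2\dd s$. Since $f''=-f'/r+(k^2+r^{-2})f$, the
resulting coefficient of $|V|^2\dd s\dd r$ is
\[
 ff'\Bigl(\frac Jr-\phi'\Bigr)-\frac{f^2J}{r^2}
 =\frac{|ff'|}{r}\,\psi'-\frac{f^2J}{r^2}.\qedhere
\]
\end{proof}

\section{Optimality of the disk at strong coupling}\label{sec:strong}

In this section we prove Theorem~\ref{thm:strong}. We take $R=1$, so that $S=0$,
and $\sigma$ is large. All constants $C$ and all symbols $\cO(\cdot)$ and $o(\cdot)$,
which refer to $\sigma\to\infty$, are \emph{independent of $\Omega$}. By
Lemma~\ref{lem:bessel},
\begin{equation}\label{eq:limits}
 B_j=\cO(1/\sigma),\qquad \Lambda^2=\sigma+\tfrac12+o(1),\qquad
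 \Lambda^2-\tau=1+o(1).
\end{equation}
We argue by contradiction, and assume throughout the section that
\begin{equation}\label{eq:hyp}
 \Psi>0\qquad\text{and}\qquad\lambda_2^\alpha(\Omegaext)\ge-k^2 .
\end{equation}
We call $u$ \emph{negative} if $Q_\Omega(u)<0$, and two functions \emph{disjoint}
if their product vanishes. By~\eqref{eq:hyp} there are no two disjoint negative
functions.

We shall truncate functions near their zeros. Let
\[
 h=\sigma^{-3/7},\qquad \eta(x)=\min\{1,x_+\}^4,
\]
so that $\Lambda h\to\infty$ and $h^3=o(1/\sigma)$. For a complex function $Z$ of
one variable with $|Z'|\le3$, put $\widetilde Z=Z\,\eta(|Z|/h)$. Then
$|\widetilde Z|\le|Z|$ and $|\widetilde Z'|\le15\,\eta(|Z|/h)$. Consequently
\begin{equation}\label{eq:flat}
 4|\widetilde Z'|^2-\tfrac14\Lambda^2|\widetilde Z|^2
 \le\eta(|Z|/h)^2\bigl(900-\tfrac14\Lambda^2|Z|^2\bigr)
 \le o(1)\,\mathbf 1_{\{|Z|<60/\Lambda\}} .
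\end{equation}

\subsection{Heavy arcs}

If $A\subset\partial K$ is an arc between two contact points, or all of
$\partial K$, we define its \emph{mass} by
\[
 M(A)=\Lambda^2\sum_{I\subset A}\int_{P_I}\ee^{2\sigma d}\dd x .
\]
We call $A$ \emph{heavy} if $M(A)>M_0:=250$.

\begin{lemma}\label{lem:heavy}
Let $A$ be a heavy arc between two distinct contact points. Then there is a
negative function that vanishes outside the union of the normal half-lines over
$A$ and the pockets $P_I$ with $I\subset A$. In particular, two such arcs cannot
have disjoint interiors.
\end{lemma}

\begin{proof}
Let $\delta(x)$ be the Euclidean distance from $x$ to the pair of endpoints of $A$.
Put $z=\min\{1,\sigma\delta\}$ on $A$ and $z=0$ on the rest of $\partial K$. The
part of a convex curve inside a disk of radius $1/\sigma$ has length at most
$2\pi/\sigma$. So $\oint z'^2\dd s\le4\pi\sigma$, and~\eqref{eq:exp} gives
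$Q_K(u)\le3\pi$ for $u=\ee^{-\sigma(r-1)}z$.

Take $g_I=\min\{1,\sigma(\delta+d)\}$ if $I\subset A$, and $g_I=0$ otherwise. For
$I\subset A$, on the set $\{g_I<1\}$ we have $\ee^{2\sigma d}\le\ee^2$ and
$|\nabla g_I|\le2\sigma$. These sets are disjoint and lie in two disks of radius
$1/\sigma$. Since $\Lambda\le\sigma$, Proposition~\ref{prop:pocket} yields
\[
 Q_\Omega(u)\le3\pi+10\pi\ee^2-M(A)<0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:mass}
At most one lid is heavy, and the lids that are not heavy have total mass at most
$4M_0$.
\end{corollary}

\begin{proof}
If a lid is heavy, then the complementary arc is not. Suppose that no lid is heavy
and $M(\partial K)>4M_0$. Spread the mass of each lid uniformly over it. Starting
from a contact point, travel along $\partial K$ until half of the total mass is
collected. If we stop inside a lid, we go back to its initial point. This splits
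$\partial K$ into two arcs of mass at least $\frac12M(\partial K)-M_0>M_0$, contrary
to Lemma~\ref{lem:heavy}.
\end{proof}

\subsection{A first control of the hull}

On an arc where $\psi$ decreases, $\partial K$ is on average flatter than the unit
circle. Such an arc also carries a negative function.

\begin{lemma}\label{lem:drop}
Let $[s_1,s_2]$ be an arc that meets no heavy lid, with
$\psi(s_1)-\psi(s_2)\ge3h$. Let $z$ be the periodic function equal to
\[
 \eta\Bigl(\frac{s-s_1}h\Bigr)\,\eta\Bigl(\frac{s_2-s}h\Bigr)
\]
on this arc and to zero on the complementary arc. Extend $u=\ee^{-\sigma(r-1)}z$ by
zero to the pocket of the heavy lid, if there is one, and by the standard
continuation to the other pockets. Then $u$ is negative.
\end{lemma}

\begin{proof}
Since $\psi'\ge-1$, we have $s_2-s_1\ge3h$. For the same reason
$\psi\ge\psi(s_1)-h$ on $[s_1,s_1+h]$ and $\psi\le\psi(s_2)+h$ on $[s_2-h,s_2]$.
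Hence
\[
 \oint z^2\dd\psi=-\oint\psi\,(z^2)'\dd s\le-h .
\]
As $\Lambda^2\ge\tau\ge\sigma/2$, we get from~\eqref{eq:exp} that
$Q_K(u)\le C/(\sigma h)-h/4$. Furthermore
$z'^2-\Lambda^2z^2\le C\Lambda^{-6}h^{-8}$, so by Corollary~\ref{cor:mass} the pocket
term is at most $C(\Lambda h)^{-8}$. Both errors are
$\cO(\sigma^{-4/7})=o(h)$.
\end{proof}

\subsection{Excluding a heavy lid}

\begin{proposition}\label{prop:structure}
No lid is heavy. Moreover,
\begin{equation}\label{eq:structure}
 M(\partial K)\le4M_0\qquad\text{and}\qquad\max|\psi|\le6h .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the lid $I_0$ is heavy, and let $[s_1,s_2]$ be the complementary arc.
We construct a negative function disjoint from the one that
Lemma~\ref{lem:heavy} attaches to $I_0$.

{\bfseries Step 1 (A weight vanishing on the lid).}
The angle $\vartheta=\phi-\phi(s_1)$ increases from $0$ to $2\pi$ on $[s_1,s_2]$. Put
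$G=2\sin(\vartheta/2)$ there, and $G=0$ on $I_0$. Then $G^2=2-2\cos\vartheta$ on all
of $\partial K$. Since $\partial K$ is a closed curve,
\begin{equation}\label{eq:G}
 \oint G^2\dd s=\oint G^2\dd\phi=4\pi .
\end{equation}
The derivative of $G$ is not under control, so we pass to its largest minorant with
Lipschitz constant $3$,
\[
 z(s)=\min_{s'\in[s_1,s_2]}\bigl(G(s')+3|s-s'|\bigr)\quad\text{on }[s_1,s_2],
 \qquad z=0\quad\text{on }I_0 .
\]
The superlevel sets of $G$ are intervals. Those of $z$ are intersections of
translates of such intervals, so $z$ first increases and then decreases. As
$0\le z\le2$, it follows that
\begin{equation}\label{eq:twelve}
 \oint z'^2\dd s\le3\oint|z'|\dd s\le12 .
\end{equation}

{\bfseries Step 2 (Effect of the minorant).}
Let $\Delta=\oint(G^2-z^2)\dd s\ge0$. We claim that
\begin{equation}\label{eq:Delta}
 \oint(G^2-z^2)\dd\phi\ge\tfrac32\Delta .
\end{equation}
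On a component of $\{z<G\}$, the function $z$ agrees with $G$ at both ends and has
slope $3$ up to some point, and slope $-3$ after it. The function
$\Pi=-\frac13(G-z)^2(2G+z)$ is non-positive, vanishes at both ends, and satisfies
\[
 (G^2-z^2)z'=\Pi'+2G(G-z)G' .
\]
Integrate this identity from each end to the point where the slope changes. Since
$G(G-z)\le G^2-z^2$ and $|G'|\le\phi'$, we find
$3\int(G^2-z^2)\dd s\le2\int(G^2-z^2)\dd\phi$ on the component. Summation
gives~\eqref{eq:Delta}.

{\bfseries Step 3 (Truncation).}
By Lemmas~\ref{lem:heavy} and~\ref{lem:drop}, $\psi$ cannot drop by $3h$ on a subarc
of $[s_1,s_2]$. If $G(s')<h$, then $\vartheta(s')$ is within $2h$ of $0$ or of
$2\pi$. In the first case
\[
 s'-s_1=\vartheta(s')+\psi(s_1)-\psi(s')\le5h,
\]
and in the second case $s_2-s'\le5h$. It follows that $\{z<h\}\cap[s_1,s_2]$ has
length at most $11h$. Together with~\eqref{eq:G}--\eqref{eq:Delta} this gives, for
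$\widetilde z=z\,\eta(z/h)$,
\[
 \oint\widetilde z'^2\dd s\le12+Ch,\quad
 \oint\widetilde z^{\,2}\dd s\ge4\pi-\Delta-Ch^3,\quad
 \oint\widetilde z^{\,2}\dd\phi\le4\pi-\tfrac32\Delta .
\]
Let $u=\ee^{-\sigma(r-1)}\widetilde z$. By~\eqref{eq:exp} and~\eqref{eq:limits},
\[
 2\sigma Q_K(u)\le12-4\pi(\Lambda^2-\tau)-\bigl(\tfrac32\tau-\Lambda^2\bigr)\Delta+o(1)
 \le12-4\pi+o(1).
\]
Extend $u$ by zero to $P_{I_0}$ and by the standard continuation elsewhere.
By~\eqref{eq:flat} and Corollary~\ref{cor:mass}, the pocket term is at most
$o(1/\sigma)$. Since $12<4\pi$, the function $u$ is negative. This contradiction
shows that no lid is heavy.

{\bfseries Step 4.}
The bound on the mass now follows from Corollary~\ref{cor:mass}. Suppose that
$\max\psi-\min\psi\ge6h$. The arc running from a maximum point to the next minimum
point then splits into two arcs, on each of which $\psi$ drops by at least $3h$.
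Lemma~\ref{lem:drop} gives two disjoint negative functions, which is impossible.
As $\psi$ has mean zero, \eqref{eq:structure} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}

We construct negative functions $u_a$ depending continuously on $a\in\complexes$,
$|a|\le1$, and show that one of them is orthogonal to $u_1$. All estimates are
uniform in $a$. Put $\theta=\sigma^{1/3}$. We shall use that
\begin{equation}\label{eq:theta}
 \sqrt\Psi\le6h,\qquad\theta h=o(1),\qquad\theta^2\le\sigma,\qquad
 h^2\theta^{-1/2}=\sigma^{-43/42}=o(1/\sigma).
\end{equation}

{\bfseries Step 1 (Trial functions).}
Let $Z(x)=\ee^{\ii x}-a$, $w=|Z|^2$ and $v=\widetilde Z$. The functions $v$ and $Z$
differ only if $|a|>1-h$, and then only on an arc of length $\cO(h)$.

Next we define an amplitude that favours the flatter parts of $\partial K$. Write
$a=|a|\ee^{\ii s_0}$, and set
\[
 m=\frac{\oint w\psi\dd s}{\oint w\dd s},\qquad
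 q(s)=\frac1{w(s)}\int_{s_0}^sw\,(\psi-m)\dd s',\qquad
 p=q-\frac1{2\pi}\oint q\dd s,
\]
with $q(s_0)=0$. The function $q$ is periodic, and $|m|\le\Psi$ by
Lemma~\ref{lem:geometry}. For $|s-s_0|\le\pi$ the weight $w$ is non-decreasing in
$|s-s_0|$, and $|w'|/w\le2/|s-s_0|$. Hence
\[
 |q(s)|\le\Bigl|\int_{s_0}^s|\psi-m|\dd s'\Bigr|,\qquad
 |q'(s)|\le|\psi(s)-m|+\frac{2|q(s)|}{|s-s_0|}.
\]
From~\eqref{eq:structure} and Hardy's inequality we get
\begin{equation}\label{eq:p}
 |p|+|q|\le C\sqrt\Psi,\qquad|p'|\le Ch,\qquad\oint p'^2\dd s\le C\Psi .
\end{equation}
Let $g=\sqrt{1+\theta p}$. Then $g=1+o(1)$, $g'=o(1)$ and
$\oint g'^2\dd s\le C\theta^2\Psi$. We define
\[
 u_a=fV,\qquad V=g(s)\,v(\chi)\quad\text{in }K^\ext,
\]
and use the standard continuation in all pockets. We now estimate the two integrals
in~\eqref{eq:bessel-form} and the pocket term.

{\bfseries Step 2 (The curvature term).}
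We claim that, for every $r\ge1$,
\begin{equation}\label{eq:gain}
 \oint g^2w(\chi)\dd\psi\le-\theta W+C\Psi,\qquad\text{where }
 W=\oint w(s)\psi^2\dd s .
\end{equation}
Lemma~\ref{lem:geometry} gives $|\oint w(\chi)\dd\psi|\le2\pi\Psi$. Using this for
$r=1$, together with~\eqref{eq:p} and an integration by parts, we find
\[
 \oint p\,w(s)\dd\psi=-\oint w\,(\psi-m)\psi\dd s+\cO(\Psi^{3/2})
 =-W+\cO(\Psi^{3/2}).
\]
It remains to replace $w(s)$ by $w(\chi)$. We have $\chi=s+b\psi$ with
$b=1-1/r\in[0,1)$. The function
\[
 Y(s,y)=\int_0^y\bigl(w(s+bx)-w(s)\bigr)\dd x
\]
satisfies $|Y|+|\partial_sY|\le Cy^2$. Therefore
\[
 \oint p\,\bigl(w(\chi)-w(s)\bigr)\dd\psi
 =-\oint\bigl(p'\,Y(s,\psi)+p\,(\partial_sY)(s,\psi)\bigr)\dd s=\cO(h\Psi).
\]
Since $g^2=1+\theta p$, these estimates and~\eqref{eq:theta} prove~\eqref{eq:gain}.

Now recall that $r^{-1}\dd\psi=\dd\phi-\dd\chi$, where $\dd\phi\ge0$, and that
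$0\le w-|v|^2\le h^2$. Thus
\[
 \frac1r\oint|V|^2\dd\psi\le\frac1r\oint g^2w(\chi)\dd\psi+Ch^3|a|^2 .
\]
We have $\int_1^\infty|ff'|\dd r=\frac12$ and
$\int_1^\infty|ff'|r^{-1}\dd r=\frac12(1-B_2)\ge\frac14$. So the first integral
in~\eqref{eq:bessel-form} is at most
\begin{equation}\label{eq:term1}
 -\tfrac14\theta W+C\Psi+o(1/\sigma)|a|^2 .
\end{equation}

{\bfseries Step 3 (The gradient term).}
By~\eqref{eq:chi},
\[
 r^2|\nabla V|^2\dd\chi
 =g^2|v'|^2\Bigl(1+\frac{\psi^2}{r^2}\Bigr)\dd\chi
 +gg'\,(|v|^2)'\dd s+\frac rJ\,g'^2|v|^2\dd s,
\]
where $v$ and its derivatives are evaluated at $\chi$. Here
$(|v|^2)'=\cO(|a|)$. Outside the arc where $v\ne Z$ we have $|v'|^2-|v|^2=1-w$, and
the function $1-w$ is $\cO(|a|)$ and has mean $-|a|^2$. Since
$g^2-1=\cO(\theta\sqrt\Psi)$, we obtain
\[
\begin{split}
 \oint\bigl(r^2|\nabla V|^2-|V|^2\bigr)\dd\chi
 &\le-2\pi|a|^2+C\bigl(h|a|^2+|a|\theta\sqrt\Psi+r\theta^2\Psi\bigr)\\
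 &\le-\pi|a|^2+Cr\theta^2\Psi .
\end{split}
\]
Hence the second integral in~\eqref{eq:bessel-form} is at most
\begin{equation}\label{eq:term2}
 -\pi B_1|a|^2+CB_0\theta^2\Psi\le-|a|^2/\sigma+C\Psi .
\end{equation}

{\bfseries Step 4 (The pocket term).}
The trace of $u_a$ on $\partial K$ is $g(s)v(s)$, and
\[
 |(gv)'|^2-\Lambda^2|gv|^2\le4|v'|^2-\tfrac14\Lambda^2|v|^2 .
\]
The set $\{|Z|<60/\Lambda\}$ is empty if $|a|\le\frac12$. So by~\eqref{eq:flat}
and~\eqref{eq:structure}, the pocket term is at most $o(1/\sigma)|a|^2$.
Adding~\eqref{eq:term1} and~\eqref{eq:term2}, we get an absolute constant $C_1$ such
that
\begin{equation}\label{eq:total}
 Q_\Omega(u_a)\le-\tfrac14\theta W+C_1\Psi-\frac{|a|^2}{2\sigma}.
\end{equation}

{\bfseries Step 5 (Conclusion).}
Consider the set where $\frac14\theta w<(C_1+1)/(2\pi)$. It is empty if
$|a|\le\frac12$, and has length $\cO(\theta^{-1/2})$ otherwise. Using $|\psi|\le6h$
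on this set, we find
\[
 (C_1+1)\Psi\le\tfrac14\theta W+Ch^2\theta^{-1/2}|a|^2 .
\]
By~\eqref{eq:theta} and~\eqref{eq:total}, it follows that
$Q_\Omega(u_a)\le-\Psi<0$ whenever $|a|\le1$.

We finish with the topological argument of Szeg\H{o} and
Weinberger~\cite{Sz,We}. The map $F(a)=\int_{\Omegaext}u_au_1\dd x$ is continuous on
the closed unit disk, by dominated convergence. This includes $a=0$: as $a\to0$, the
function $p$ tends to the primitive of $\psi$ with mean zero, whatever $s_0$ is. At
every point, $u_a$ is a non-negative multiple of a number $\ee^{\ii x}-a$ with
$x\in\reals$. Since $u_1>0$, we have $\re(\overline aF(a))\le0$ for $|a|=1$. By
Brouwer's theorem $F$ has a zero. The corresponding $u_a$ is negative and orthogonal
to $u_1$, which contradicts~\eqref{eq:hyp}.

Every largeness condition imposed on $\sigma$ was independent of $\Omega$. This
proves Theorem~\ref{thm:strong}.\qed

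\section{The area constraint at arbitrary coupling}\label{sec:all}

In this section $\Omega$ is not a disk, $\rho=1$ and $\pi R^2\le|K|$. By the
isoperimetric inequality, $R<1$.

\subsection{Trial functions outside the hull}

For convex $\Omega$, the next proposition gives the theorem of~\cite{KL26}. We
include the computation because we need the term $B_1|c_0|^2$.

\begin{proposition}\label{prop:convex}
For all $(c_0,c_1)\in\complexes^2\setminus\{0\}$,
\[
 Q_K\bigl(f\,(c_0+c_1\ee^{\ii\chi})\bigr)<-2\pi B_1|c_0|^2 .
\]
\end{proposition}

\begin{proof}
Write $x=|c_0|$ and $y=|c_1|$. We have
$\int_1^\infty|ff'|r^{-2}\dd r=\frac12-B_3>0$. So~\eqref{eq:bessel-form} and
Lemma~\ref{lem:geometry} give
\[
 \frac{Q_K}{2\pi}+B_1x^2\le-S(x^2+y^2)
 +\Psi\bigl[(\tfrac12-B_3)xy+B_3y^2\bigr].
\]
Now use $\Psi\le1-R^2$ and Lemma~\ref{lem:bessel}\,(3). The right-hand side is at
most
\[
 -(1-R^2)\Bigl[\frac{1-B_3}4(x-y)^2+B_3\Bigl(x^2+\frac{xy}2\Bigr)\Bigr]<0 .\qedhere
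\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symmetric}}

Take $u=f\ee^{\ii\chi}$ with the standard continuation. The pocket term is
non-positive because $\Lambda>1$, so $Q_\Omega(u)<0$ by
Proposition~\ref{prop:convex}. The rotation adds $2\pi/n$ to $s$, $\phi$ and $\chi$,
and it permutes the pockets. It therefore multiplies $u$ by $\ee^{2\pi\ii/n}\ne1$.
It leaves the positive ground state $u_1$ invariant. Hence $u$ is orthogonal to
$u_1$, and the theorem follows.\qed

\subsection{Couplings close to the critical one}

For small $k$ we transplant trial functions by a conformal map.

\begin{proposition}\label{prop:conformal}
If $|\Omega|=\pi R^2$ and $k^2R\le\frac14$, then
$\lambda_2^\alpha(\Omegaext)<-k^2$.
\end{proposition}

\begin{proof}
Let $\Phi(\zeta)=\zeta+b_0+b_1\zeta^{-1}+\dotsb$ map $\{|\zeta|>c\}$ conformally onto
$\Omegaext$. The logarithmic capacity $c$ of $\overline\Omega$ is at most that of
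$K$, which is at most $\rho=1$. By the area theorem,
\[
 \int_{|\zeta|>c}|\Phi'-1|^2=\pi(c^2-R^2),
\]
and $c>R$ because $\Omega$ is not a disk. Let
\[
 U(\zeta)=\frac{f(|\zeta|)}{f(c)}\Bigl(c_0+c_1\frac{\zeta}{|\zeta|}\Bigr),\qquad
 |c_0|^2+|c_1|^2=1 .
\]
Then $|U|^2\le2$ and $\int(|\nabla U|^2+k^2|U|^2)\le2\pi c\,\omega(c)$. On each circle
$|\zeta|=\mathrm{const}$, the function $|U|^2$ contains only the Fourier modes $0$ and
$\pm1$, so it is orthogonal to $\Phi'-1$. It follows that
\begin{gather*}
 \int_{|\zeta|>c}|U|^2\bigl(|\Phi'|^2-1\bigr)
 =\int_{|\zeta|>c}|U|^2|\Phi'-1|^2\le2\pi(c^2-R^2),\\
 \int_{|\zeta|=c}|U|^2|\Phi'|\dd s\ge\int_{|\zeta|=c}|U|^2\re\Phi'\dd s=2\pi c .
\end{gather*}
By conformal invariance of the Dirichlet integral and Lemma~\ref{lem:bessel}\,(3),
\[
 \frac{Q_\Omega(U\circ\Phi^{-1})}{2\pi}
 \le c\bigl(\omega(c)-\sigma\bigr)+k^2(c^2-R^2)
 \le(c-R)\Bigl(k^2(c+R)-\frac1{2R}\Bigr).
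\]
This is negative since $c+R<2$. So $Q_\Omega$ is negative definite on a
two-dimensional space.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:almost}}

By Theorem~\ref{thm:strong} and Proposition~\ref{prop:conformal}, we may assume that
$k<\sigma<C_\star$ and $k^2R>\frac14$. Then $kR>1/(4C_\star)$, so
\[
 \sigma R=N(kR)>N\bigl(1/(4C_\star)\bigr)>1 .
\]
For small $\varepsilon$ this excludes $\sigma R\le1+\varepsilon$. We are left with
the case $|K|\le(1+\varepsilon)|\Omega|$, in which the pockets have total area at
most $\pi\varepsilon$.

Since $k>\frac12$, we have $1<N(\frac12)\le\Lambda^2\le C_\star^2$. Also
$B_1\ge1/(3C_\star)$. Continue $u=f\,(c_0+c_1\ee^{\ii\chi})$ into the pockets with
\[
 g_I=c_0\ee^{-\sigma d}+c_1\ee^{\ii s},
\]
so that only the non-radial part of $u$ grows with the depth. With
$y=|c_1|\ee^{\sigma d}$, the integrand of the pocket term is at most
\[
 k^2|c_0|^2+2\Lambda^2|c_0|y-(\Lambda^2-1)y^2
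 \le\Bigl(k^2+\frac{\Lambda^4}{\Lambda^2-1}\Bigr)|c_0|^2\le C_2|c_0|^2,
\]
where $C_2$ is an absolute constant. Propositions~\ref{prop:pocket}
and~\ref{prop:convex} give
\[
 Q_\Omega(u)<\pi\Bigl(C_2\varepsilon-\frac2{3C_\star}\Bigr)|c_0|^2\le0
\]
for all $(c_0,c_1)\ne0$, provided that $\varepsilon\le2/(3C_2C_\star)$. The
functions $u$ form a two-dimensional space, and the theorem follows.\qed

\appendix

\section{The logarithmic derivative of $K_1$}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
We have $\omega(r)=N(kr)/r$, where
\[
 N(x)=-\frac{xK_1'(x)}{K_1(x)}=1+\frac{xK_0(x)}{K_1(x)}
 =\min_{g(1)=1}\int_1^\infty\Bigl(g'^2+\frac{g^2}{y^2}+x^2g^2\Bigr)y\dd y .
\]
Thus $N$ is strictly increasing, and $1<N(x)\le1+x$ because $0<K_0<K_1$. Bessel's
equation reads
\begin{equation}\label{eq:riccati}
 \omega'=\omega^2-\frac\omega r-k^2-\frac1{r^2}.
\end{equation}
Differentiating it, we find $(rf^2\omega')'=-ff'/r+2f^2/r^2$. Integration over
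$(r,\infty)$ gives
\[
 \mu(r):=-r^2\omega'(r)=\frac12+\frac32\int_1^\infty\frac{f(ry)^2}{f(r)^2}\,\frac{\dd y}{y^2}.
\]
The quotient $f(ry)/f(r)=\exp\bigl(-\int_1^yN(krx)x^{-1}\dd x\bigr)$ decreases in $r$
and is at most $1/y$. Hence $\mu$ is decreasing, $\frac12\le\mu\le1$, and
$\mu(1)=\frac12+\frac32B_2$. By~\eqref{eq:riccati},
\[
 \omega^2-k^2=\frac\omega r+\frac{1-\mu}{r^2}\ge\frac\omega r .
\]
Taking $r=R\le1$, and using that $\omega$ decreases, we obtain (1) and (4). We also
see that $k<\omega\le\sigma$ on $[1,\infty)$. This gives (2), since
$1/r\ge\ee^{-(r-1)}$ and $2\sigma+1\le3\sigma$. Finally,
\[
 \sigma-\omega(c)=\int_R^c\frac{\mu(r)}{r^2}\dd r\ge\mu(c)\Bigl(\frac1R-\frac1c\Bigr).
\]
Together with $B_2\ge B_3$ and $1/R-1\ge\frac12(1-R^2)$, this proves (3).
\end{proof}

\end{document}
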